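# Only finitely many quadratic forms have closed formulas for their representation numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Kane give many class number formulas for ternary quadratic forms with congruence conditions. We prove that only finitely many forms and congruence conditions admit such a formula. This remains true if the formula is required only on one arithmetic progression, under a coprimality condition. Our main theorem covers all ranks $k\ge3$ at once: only finitely many theta series can be expressed through Eisenstein series, CM forms, unary theta series and a bounded number of other newforms. We also prove that only finitely many primitive positive ternary quadratic polynomials satisfy the local–global principle, with no restriction on the conductor. All bounds are effective.

## 1. Results

A *coset* of rank $k$ is a triple $X=(Q,h,N)$. Here $Q(x)=\frac12x^TBx$ is a positive definite form in $k$ variables with coprime integer coefficients, $N\geq 1$, and $h$ is an integer vector modulo $N$ with $\gcd(h_1,\dots,h_k,N)=1$. The coprimality conditions only remove rescalings. We identify cosets that differ by $\mathrm{GL}_k(\mathbb Z)$, and we **always assume $k\ge3$**. Put
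$$r_X(m)=\#\{x\equiv h \bmod N:\ Q(x)=m\},\qquad \Theta_X=\sum_m r_X(m)q^m,\qquad \|X\|=N\det B .$$
By reduction theory, only finitely many cosets have bounded $k$ and $\|X\|$.

Write $\Theta_X=E_X+F_X$, where $E_X$ is the average over the genus and $F_X$ is a cusp form. Set
$$w=k/2\quad(k\text{ even}),\qquad w=k-1\quad (k\text{ odd}).$$
Apart from unary theta series when $k=3$, each Hecke eigencomponent of $F_X$ belongs to a newform of weight $w$. For odd $k$ this is through the Shimura correspondence.

**Definition.** Let $\nu(X)$ be the number of newforms without complex multiplication (CM) that occur in $F_X$, counted up to twist by Dirichlet characters.

Thus $\nu$ ignores Eisenstein series, CM forms and unary theta series, however many are used. The formulas of Gauss, Jacobi and Liouville for $3,4,6,8,10$ squares have $\nu=0$. Ramanujan's formula for $24$ squares has $\nu=1$.

**Theorem A.** *There is an effective absolute constant $C$ such that every coset satisfies, with $\nu=\nu(X)$,*
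$$k\le C^{\nu+1},\qquad \log\|X\|\le Ck(\nu+1)\log(\nu+2).$$
*Hence for each $r$, only finitely many cosets, of all ranks, determinants and moduli together, have $\nu(X)\le r$.*

Let $H$ be the Hurwitz class number, extended by zero to nonintegers. A ternary coset has a *class number formula on* $S\subseteq\mathbb N$ if there are periodic functions $b_j$ and positive rationals $\alpha_j$ such that
$$r_X(m)=\sum_{j=1}^J b_j(m)H(\alpha_jm)$$
for all $m\in S$ outside finitely many square classes. This includes the formulas of Bringmann and Kane [BK], and it allows correction terms supported on squares.

**Theorem B.** *There is an effective absolute bound on $\|X\|$ for ternary cosets that have a class number formula on either of the following sets:*

1. *all of $\mathbb N$;*
2. *some progression $a \bmod W$ with $r_X(a)>0$ and $\gcd(a,2W\|X\|)=1$.*

The bound is independent of the formula and of the progression. Some coprimality is needed in (2): for every $j$, the form $x^2+y^2+9^jz^2$ represents $9^jm$ exactly as often as $x^2+y^2+z^2$ represents $m$.

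Call an integer-valued quadratic polynomial $f$ *primitive* if the numbers $f(x)-f(0)$ have gcd $1$. Call it *regular* if it represents every integer that it represents over $\mathbb R$ and over every $\mathbb Z_p$.

**Theorem C.** *Let $f$ be a primitive ternary quadratic polynomial whose Hessian is positive definite of determinant $D$. Let $\mu=\min_{\mathbb Z^3}f$ and $\varepsilon>0$. If $D$ exceeds an effective bound depending only on $\varepsilon$, then at least $D^{1-\varepsilon}$ integers in $(\mu,\mu+D]$ are represented over every $\mathbb Z_p$ but not over $\mathbb Z$.*

*In particular, only finitely many such $f$ are regular, up to integral affine changes of variables and additive constants.*

### Previous results and what is new

A genus with one class has $F_X=0$. Such lattices are finite in number (Magnus, Watson, Pfeuffer) and were listed by Lorch and Kirschmer. Bringmann and Kane remark that class number formulas should arise only from one-class genera.

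That expectation is false, so it cannot be used to prove Theorem B. Take $Q=x^2+y^2+36z^2$, $h=(2,2,1)$ and $N=4$. Then $r_X$ is supported on the numbers $4n$ with $n\equiv3\bmod 8$. For such $n$, the number $r_X(4n)$ is half the number of representations of $n$ by $x^2+y^2+9z^2$. So [BK, Lemma 4.6] gives a class number formula. Yet the genus of $Q$ contains the inequivalent form $x^2+4y^2+9z^2$.

The closest results I know are these.

* For sums of $k$ squares, Rankin [R] showed that $F_X=0$ only for $k\le8$. Varma [V] showed, for even $k$, that $\nu=0$ only for $k\le10$. I also recall work of Kogan's school on forms with Eisenstein theta series, and I claim no novelty for the case $N=1$, $F_X=0$.
* Watson [W] proved the homogeneous case of Theorem C. Benham, Earnest, Hsia and Hung proved finiteness for spinor regular forms. This essentially covers Theorem B(1) for $N=1$.
* Chan and Oh proved finiteness for regular ternary triangular forms. Chan and Ricci [CR] proved it for ternary polynomials of **fixed conductor**. He and Kane, and later M. Kim, bounded $m$ for regular ternary $m$-gonal forms.
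* After [BK], Kane, D. Kim and Varadharajan gave class number formulas for genus averages. Kane and D. Kim described the decomposition of theta series of ternary cosets.

To my knowledge, Theorems A and B(2) are new even for $N=1$, and Theorems B(1) and C are new in allowing all forms and all conductors at once. I could not search the literature, so attributions are from memory. I do not enumerate the finite sets.

### Method

Let $d_X$ be the least common denominator of the coefficients of $E_X$. We show that $d_X$ is large by finding a very small positive coefficient. We then bound $d_X$ in terms of $\nu$ by annihilating $F_X$ with integral Hecke operators. For uniformity in $k$ we need the primes $2$ and $3$ even when they divide the level, and Galois representations supply a substitute for the missing operators.

Nonintegrality as an obstruction is classical. The use of Eisenstein congruences to force many eigenforms follows an idea of Mazur, also used by Dieulefait–Jiménez Urroz–Ribet and Billerey–Menares. Section 6 builds on Watson's counting method.

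All implied constants are effective and depend at most on $\varepsilon$. We write $\omega(n)$ for the number of prime factors of $n$, and freely use $c^{\omega(n)}\ll n^\varepsilon$ for absolute constants $c$.

## 2. Standard facts

Fix $Q$ and $N$, and write $\Theta_h,E_h,F_h,r_h$. Let $e_h(m)$ be the coefficients of $E_h$. Put $M=8N^2\det B$, and define a quadratic character modulo $M$ by
$$\chi=\Big(\tfrac{(-1)^{k/2}\det B}{\cdot}\Big)\quad(k\text{ even}),\qquad \chi=\Big(\tfrac{2\det B}{\cdot}\Big)\quad(k\text{ odd}).$$

**Theta series** [S1, §2]. The form $\Theta_h$ has weight $k/2$ on $\Gamma_1(M)$. The diamond operators act by
$$\Theta_h|\langle d\rangle=\chi(d)\Theta_{\bar dh},\qquad d\bar d\equiv1 \bmod M. \tag{2.1}$$
Averaging over the genus gives the same formula for $E_h$, and hence for $F_h$.

**Siegel's formula for cosets** [vdB, S2]. For a quadratic polynomial $f$ and a noncritical value $n$, put
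$$\sigma_p(f,n)=\lim_{j\to\infty}p^j\operatorname{vol}\{x\in\mathbb Z_p^k:f(x)\equiv n \bmod p^j\}.$$
This is positive exactly when $f$ represents $n$ over $\mathbb Z_p$. The series $E_h$ is a finite rational average of theta series, and for $m>0$,
$$e_h(m)=\frac{(2\pi)^{k/2}m^{k/2-1}}{\Gamma(k/2)N^k\sqrt{\det B}}\prod_p\sigma_p\big(Q(h+Nx),m\big). \tag{2.2}$$
The product is taken in increasing order of $p$.

For $p\nmid M$ the local factor is $\beta_p(m)=\sigma_p(Q,m)$. Hensel's lemma gives
$$\beta_p(m)=\beta_p^*(m)+p^{2-k}\beta_p(m/p^2), \tag{2.3}$$
where $\beta_p^*(m)=p^{1-k}\#\{x\in\mathbb F_p^k\setminus\{0\}:Q(x)=m\}$. Terms with nonintegral argument are zero. Put
$$\eta_p(m)=p^{k/2-1}\mathbf 1_{p\mid m}\quad(k\text{ even}),\qquad \eta_p(m)=p^{(k-3)/2}\Big(\tfrac{(-1)^{(k-1)/2}m}{p}\Big)\quad(k\text{ odd}).$$
For $p\nmid m$, the usual point counts on quadrics are
$$\begin{aligned}
k\text{ even:}&\quad \beta_p^*(m)=1-\chi(p)p^{-k/2},&&\beta_p^*(0)=\beta_p^*(m)\big(1+\chi(p)p^{1-k/2}\big);\\
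k\text{ odd:}&\quad \beta_p^*(m)=1+\chi(p)\eta_p(m)p^{2-k},&&\beta_p^*(0)=1-p^{1-k}.
\end{aligned}\tag{2.4}$$

**Hecke operators.** Let $\mathbb T$ be the commutative ring generated by the diamond operators and, for $p\nmid M$, by $T(p)$ if $k$ is even and $T(p^2)$ if $k$ is odd. It acts by normal operators on cusp forms. Put $K_p=T(p^2)\langle p\rangle^{-1}$. Writing $c_F(m)$ for Fourier coefficients, we have
$$c_{F|K_p}(m)=c_{F|\langle p\rangle^{-1}}(p^2m)+\eta_p(m)c_F(m)+p^{k-2}c_{F|\langle p\rangle}(m/p^2). \tag{2.5}$$

For $k=3$, let $U$ be the span of the unary theta series $\sum_n\vartheta(n)nq^{tn^2}$, where $\vartheta$ is an odd character modulo $r$ and $4r^2t\mid M$. Such a series has $K_p$-eigenvalue $\left(\frac{-t}{p}\right)(p+1)$. For $k>3$, put $U=0$. Let $U^\perp$ be the orthogonal complement of $U$ in the cusp forms, and let $F_h^\perp$ be the projection of $F_h$ to it.

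The Hecke eigenvalues of an eigenform in $U^\perp$ with character $\psi$ are the coefficients $a_g(p)$ of a newform $g$ of weight $w$ and level dividing $M$. Its character $\epsilon_g$ is $\psi$ for even $k$ and $\psi^2$ for odd $k$. For odd $k$ this is the Shimura correspondence [S1, Ci].

Deligne's bound is $|a_g(p)|\le2p^{(w-1)/2}$. If $g$ has CM, then $a_g(p)=0$ for the primes inert in a certain imaginary quadratic field of discriminant dividing $M$.

**Galois representations** (Deligne, Langlands, Carayol [Ca]). For each embedding $\iota:\overline{\mathbb Q}\to\overline{\mathbb Q}_\ell$, there is a continuous two-dimensional representation $\rho_{g,\iota}$ of $G_{\mathbb Q}$. At primes $p$ not dividing $\ell$ or the level, it is unramified, and Frobenius has trace $\iota a_g(p)$ and determinant $\iota\epsilon_g(p)p^{w-1}$.

At **every** prime $p\neq\ell$, its semisimplified restriction to the Weil group is obtained by applying $\iota$ to a representation over $\overline{\mathbb Q}$ that is independent of $\ell$ and $\iota$. This is the representation attached to $g$ at $p$ by the local Langlands correspondence.

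## 3. The denominator is large

Let $f(x)=\frac12x^TAx+b\cdot x+f(0)$ be a primitive integer-valued polynomial with $A$ positive definite, and put $D=\det A$. Taking differences shows that $A$ and $2b$ are integral. We start with three density estimates.

**(a)** Suppose that, wherever a quadratic polynomial takes a value sufficiently close to $n$, some partial derivative has $p$-adic absolute value at least $\tau$. Then its density at $n$ is at most $2k/\tau$.

Indeed, on a line parallel to a coordinate axis, the polynomial is at most two-to-one where its derivative is nonzero. Apply the change of variables formula on each line and sum over the $k$ directions.

**(b)** If $p$ is odd and $A$ has rank at least $3$ modulo $p$, then $1-1/p\le\sigma_p(f,n)\le1+1/p$.

For a unimodular ternary form, this follows from (2.3) and (2.4) by induction on $v_p(n)$. In general, an affine change of variables over $\mathbb Z_p$ writes $f$ as such a form plus a polynomial in the other variables. Integrate over those variables.

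**(c)** Uniformly in $X$ and $m\geq 1$,
$$0<\prod_{p\nmid M}\beta_p(m)\ll(m\operatorname{rad}M)^\varepsilon .$$

Use (b) for the primes dividing $m$. If $k\ge4$, the other factors satisfy $|\beta_p-1|\le p^{-2}$. If $k=3$, they equal $1+\vartheta(p)/p$, where $\vartheta=\left(\frac{-2m\det B}{\cdot}\right)$ is an odd character modulo $8m\operatorname{rad}M$. Their product is $L(1,\vartheta)\prod_{p\nmid mM}(1-p^{-2})$, and $0<L(1,\vartheta)\ll\log(8m\operatorname{rad}M)$.

**Lemma 1.** *There are integers $n_0,c$, an odd squarefree number $P=P_1P_2$, and signs $\epsilon_p$ for $p\mid P_1$, with the following properties. First, $P^{k-2}\mid D$ and $P_1^{k-1}\mid D$. Second, if an integer $n>\min_{\mathbb R^k}f$ satisfies*
$$n\equiv n_0 \bmod 16,\qquad \gcd(n-c,P)=1,\qquad \Big(\tfrac{n-c}{p}\Big)=\epsilon_p\quad(p\mid P_1), \tag{3.1}$$
*then $0<\sigma_2(f,n)\le4k$, and $0<\sigma_p(f,n)\le2$ for all odd $p$.*

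*Proof.* Consider $p=2$. The identity
$$f(y)-f(x)=\tfrac12\big(\nabla f(x)+\nabla f(y)\big)\cdot(y-x)$$
shows that $f$ has constant parity on the set where $\nabla f\in4\mathbb Z_2^k$. By primitivity, we can choose $n_0=f(x_0)$ of a parity not taken on that set. Then (a) gives $\sigma_2(f,n)\le4k$.

Some partial derivative of $2f\in\mathbb Z[x]$ has valuation at most $2$ at $x_0$. Since $2f(x_0)\equiv2n\bmod 32$, Hensel's lemma gives $\sigma_2(f,n)>0$.

Now let $p$ be odd. If $\nabla f$ has no zero modulo $p$, there is $u\in\ker(A\bmod p)$ with $b\cdot u\ne0$. Then $f(x+tu)\equiv f(x)+t\,b\cdot u$, so $\sigma_p(f,n)=1$.

Otherwise, after a translation, $f\equiv c_p+\frac12x^TAx \bmod p$. The rank of $A$ modulo $p$ is positive by primitivity. There are three cases.

* If the rank is at least $3$, use (b).
* If the rank is $2$, then $\sigma_p=1\pm1/p$ whenever $n\not\equiv c_p$.
* If the rank is $1$, then $\sigma_p=2$ whenever $\left(\frac{n-c_p}{p}\right)$ equals a suitable sign $\epsilon_p$.

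Let $P_2$ and $P_1$ be the products of the primes in the last two cases respectively. Choose $c\equiv c_p \bmod p$ for all $p\mid P$. The divisibility claims hold because rank $i$ modulo $p$ forces $p^{k-i}\mid D$. ∎

**Lemma 2.** *Let $P=P_1P_2$ be odd, squarefree and prime to $W$. In any interval of length $T$, the number of integers in a given class modulo $W$ that satisfy the last two conditions of (3.1) is*
$$\frac{T\varphi(P)}{2^{\omega(P_1)}WP}+O\big(2^{\omega(P)}\sqrt{P_1}\log 2P_1\big).$$

*Proof.* With $\epsilon_d=\prod_{p\mid d}\epsilon_p$, the indicator function of those conditions is
$$2^{-\omega(P_1)}\sum_{d\mid P_1}\epsilon_d\Big(\frac{n-c}{d}\Big)\sum_{e\mid\gcd(P/d,\;n-c)}\mu(e).$$
For fixed $d$ and $e$, the variable $n$ runs through a progression of modulus $eW$, which is prime to $d$. The sum over $n$ is $T/(eW)+O(1)$ if $d=1$. Otherwise it is $O(\sqrt d\log d)$ by Pólya–Vinogradov. ∎

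**Proposition 3.** *There is an effective absolute constant $c_0>0$ such that $d_X\ge c_0^k\,k^{k/2}\|X\|^{1/12}$.*

*Proof.* Let $s$ be the gcd of the numbers $Q(h+Nx)-Q(h)$, and put
$$f(x)=\frac{Q(h+Nx)-Q(h)}{s}.$$
This polynomial is primitive, with $A=N^2B/s$ and $b=Ah/N$.

The entries of $B$ have gcd $1$ or $2$. Hence $s\mid2N^2$ and $\det B\mid2^kD$. Also $2Dh/N=\operatorname{adj}(A)\,2b$ is integral, so $N\mid2D$. Therefore
$$\|X\|\le2^{k+1}D^2,\qquad s\le8D^2,\qquad \operatorname{rad}M\mid2D. \tag{3.2}$$

Put $\delta=Q(h)/s=-\min_{\mathbb R^k}f$. By Lemma 2, some $n$ satisfying (3.1) has $0<n+\delta\le C_1P^{3/5}$, with $C_1\geq 1$ absolute. Then $m=s(n+\delta)$ is a positive integer, and $m\ll D^3$.

Since $\sigma_p(Q(h+Nx),m)=|s|_p^{-1}\sigma_p(f,n)$, formula (2.2) becomes
$$e_h(m)=\frac{(2\pi)^{k/2}(n+\delta)^{k/2-1}}{\Gamma(k/2)\sqrt D}\prod_p\sigma_p(f,n).$$
By Lemma 1, (c) and (3.2), the product is positive and $\ll kD^{1/30}$. Since $P^{k-2}\le D$, we also have $(n+\delta)^{k/2-1}\le C_1^kD^{3/10}$. Stirling's formula now gives
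$$0<e_h(m)\le C_2^k\,k^{-k/2}D^{-1/6}.$$
But $d_Xe_h(m)$ is an integer, so it is at least $1$. Apply (3.2). ∎

## 4. Few newforms force a small denominator

**Lemma 4.** *For $p\nmid M$, we have $E_h|K_p=\big(\chi(p)(1+p^{k-2})+\eta_p(0)\big)E_h$.*

*Proof.* It suffices to compare coefficients with $m>0$. By (2.1) and (2.5), the $m$-th coefficient of $\chi(p)E_h|K_p$ is
$$e_{ph}(p^2m)+\chi(p)\eta_p(m)e_h(m)+p^{k-2}e_{\bar ph}(m/p^2).$$
Scaling vectors by $p$ shows that the three terms have the same local factors at all primes other than $p$. So this expression is obtained from (2.2) by replacing $\beta_p(m)$ with
$$p^{k-2}\beta_p(p^2m)+\chi(p)\eta_p(m)\beta_p(m)+\beta_p(m/p^2).$$
By (2.3), this equals
$$\big(1+p^{k-2}+\chi(p)\eta_p(m)\big)\beta_p(m)+p^{k-2}\big(\beta_p^*(0)-\beta_p^*(m)\big).$$
The last term equals $\chi(p)(\eta_p(0)-\eta_p(m))\beta_p(m)$. Indeed, both vanish if $p\mid m$, and otherwise the equality follows from (2.4). ∎

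Define an operator $S_p\in\mathbb T$ and a character $\xi$ as follows.

* For even $k$, put $S_p=T(p)^2\langle p\rangle^{-1}=K_p+p^{w-1}$ and $\xi=\chi$.
* For odd $k$, put $S_p=K_p^2$ and $\xi=1$.

The eigenvalues of $S_p$ on $E_h$, and on a component belonging to a newform $g$, are
$$\lambda_E(p)=\xi(p)\big(1+\xi(p)p^{w-1}\big)^2,\qquad \lambda_g(p)=a_g(p)^2/\epsilon_g(p).$$
The next lemma extends $\lambda_g$ to primes dividing the level.

**Lemma 5.** *Let $p_0$ be any prime, and let $\phi\in G_{\mathbb Q}$ be a lift of Frobenius in a decomposition group at $p_0$. For each newform $g$ of weight $w\ge2$, there is an algebraic integer $\lambda_g(\phi)$ such that*
$$\iota\lambda_g(\phi)=p_0^{w-1}\frac{(\operatorname{tr}\rho_{g,\iota}(\phi))^2}{\det\rho_{g,\iota}(\phi)}$$
*for all $\ell\ne p_0$ and all $\iota$. It is invariant under twisting $g$ and equivariant under Galois conjugation of $g$. Moreover, one of the following holds:*

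* $0\le\lambda_g(\phi)\le4p_0^{w-1}$;
* *$p_0$ divides the level of $g$, and $\lambda_g(\phi)=p_0^{w-2}(p_0+1)^2$.*

*Proof.* Let $\alpha,\beta\in\overline{\mathbb Q}$ be the eigenvalues of $\phi$ in the local Weil representation of $g$, and define
$$\lambda_g(\phi)=p_0^{w-1}(\alpha/\beta+2+\beta/\alpha).$$
The displayed identity follows from Carayol's theorem. It implies twist invariance. It also implies equivariance, since $\rho_{g^\sigma,\iota}\cong\rho_{g,\iota\sigma}$. We check integrality and size for each local type.

In the special case, $p_0$ divides the level and $\alpha/\beta=p_0^{\pm1}$. This gives the second alternative.

In the supercuspidal case, the Weil representation is irreducible and so has finite projective image. Thus $\alpha/\beta$ is a root of unity, which gives integrality and the first alternative.

In the principal series case, twist $g$ so that at least one of the two local characters is unramified. If both are, then $\alpha$ is a root of the Hecke polynomial. If only one is, we may take $\alpha=a_g(p_0)$. In either case $\alpha$ is an algebraic integer with $|\alpha|^2=p_0^{w-1}$, by Deligne or by [Mi, Theorem 4.6.17]. The determinant gives $\alpha\beta=\zeta p_0^{w-1}$ for a root of unity $\zeta$, so $\beta=\zeta\bar\alpha$. Hence $\lambda_g(\phi)=(\alpha+\beta)^2/\zeta$ is integral. Since $|\alpha/\beta|=1$, the first alternative holds. ∎

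**Proposition 6.** *Let $p_0\neq p_1$ be primes. If $k\le4$, assume that they do not divide $M$. Then*
$$d_X\le2\cdot6^{12k}(p_0p_1)^{2k\nu(X)}.$$

*Proof.* **Step 1: integrality.** Let $\mathcal M$ be the group of forms on $\Gamma_1(M)$ all of whose diamond translates have integer coefficients. It contains $\Theta_h$ by (2.1). It is $\mathbb T$-stable by the coefficient formulas for the Hecke operators. Also $E_h,F_h\in\mathbb Q\mathcal M$.

Rational sequences that are independent over $\mathbb Q$ remain independent over $\mathbb C$. So the eigensystems occurring in $F_h$ are exactly those of $\mathbb T$ on $(\mathbb Q\mathbb TF_h)\otimes_{\mathbb Q}\mathbb C$, and they form a Galois-stable set.

Let $g_1,\dots,g_\nu$ represent the non-CM twist classes that occur. Galois conjugation permutes these classes. Hence for $p\nmid M$,
$$\Phi_p(Y)=\prod_{i=1}^\nu\big(Y-\lambda_{g_i}(p)\big)\in\mathbb Z[Y].$$
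The operator $\Phi_p(S_p)$ kills all components of $F_h$ that belong to non-CM newforms. It multiplies $E_h$ by the integer $R_p=\Phi_p(\lambda_E(p))$.

**Step 2: CM forms and unary theta series.** Call a prime $t$ *negative* if $t\equiv-u^2\bmod M$ for some unit $u$. Every quadratic character modulo $M$ then takes the same value at $t$ as at $-1$. Therefore $S_t$ kills all CM components at once. If $k=3$, then $K_t+t+1$ kills $U$ and multiplies $E_h$ by $2(t+1)$, because $\chi$ is even.

Apply $\Phi_p(S_p)S_t$ to $\Theta_h$, followed by $K_t+t+1$ if $k=3$. The result lies in $\mathcal M$. It equals $E_h$ times an integer dividing $2R_p(t^{2w-2}-1)^3$. Thus
$$d_X\mid2R_pG^3,\qquad\text{where } G=\gcd_{t\text{ negative}}(t^{2w-2}-1). \tag{4.1}$$

For every $u$ prime to $MG$, Dirichlet's theorem gives a prime $t\equiv-u^2\bmod MG$. So $(\mathbb Z/G\mathbb Z)^\times$ has exponent dividing $4w-4$. The odd part of $G$ therefore divides $2^{4w-4}-1$, and its $2$-part divides $3^{4w-4}-1$. Hence $G\le6^{4k}$.

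**Step 3: replacing $p$ by $p_0$.** Choose $\phi$ as in Lemma 5, view $\xi$ as a Galois character, and put
$$\lambda_E(\phi)=\xi(\phi)\big(1+\xi(\phi)p_0^{w-1}\big)^2,\qquad R^{(0)}=\prod_{i=1}^{\nu}\big(\lambda_E(\phi)-\lambda_{g_i}(\phi)\big).$$
By Lemma 5 and Galois stability, $R^{(0)}\in\mathbb Z$.

We claim that $R^{(0)}\ne0$. If $\xi(\phi)=-1$, then $\lambda_E(\phi)<0\le\lambda_{g_i}(\phi)$. If $\xi(\phi)=1$, then
$$\lambda_E(\phi)=p_0^{w-1}\big(p_0^{w-1}+2+p_0^{1-w}\big)>4p_0^{w-1}.$$
This equals the second value in Lemma 5 only if $w=2$. But then $k\le4$, so $p_0\nmid M$ and that value does not occur. This proves the claim.

Each factor of $R^{(0)}$ has absolute value at most $2(1+p_0^{w-1})^2\le p_0^{2k}$. So $0<|R^{(0)}|\le p_0^{2k\nu}$.

Fix a prime $\ell\ne p_0$ and an embedding $\iota$, and let $\kappa$ be the $\ell$-adic cyclotomic character. Consider the function
$$\gamma\longmapsto\prod_{i=1}^{\nu}\left(\xi(\gamma)\big(1+\xi(\gamma)\kappa(\gamma)^{w-1}\big)^2-\kappa(\gamma)^{w-1}\frac{(\operatorname{tr}\rho_{g_i,\iota}(\gamma))^2}{\det\rho_{g_i,\iota}(\gamma)}\right).$$
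It is a continuous class function on the Galois group of the maximal extension of $\mathbb Q$ unramified outside $M\ell\infty$. Its value at $\phi$ is $R^{(0)}\neq 0$, and its value at $\mathrm{Frob}_p$ is $R_p$ for $p\nmid M\ell$.

By Chebotarev's theorem, some such $p$ has $v_\ell(R_p)=v_\ell(R^{(0)})$. Then (4.1) gives
$$v_\ell(d_X)\le v_\ell(2G^3R^{(0)})\qquad\text{for every }\ell\ne p_0.$$
The same argument with $p_1$ produces an integer $R^{(1)}$ and covers $\ell=p_0$. So $d_X$ divides the nonzero integer $2G^3R^{(0)}R^{(1)}$, and the bound follows. ∎

**Proof of Theorem A.** Propositions 3 and 6 give
$$\tfrac k2\log k+\tfrac1{12}\log\|X\|\le O(k)+2k\nu\log(p_0p_1).$$
If $k\ge5$, take $p_0=2$ and $p_1=3$. Then $\log k\ll\nu+1$ and $\log\|X\|\ll k(\nu+1)$.

If $k\le4$, take the two least primes not dividing $M$. They are $O(\log 2\|X\|)$ by Chebyshev's estimates. Hence $\log\|X\|\ll1+\nu\log\log(16\|X\|)$, which implies $\log\|X\|\ll(\nu+1)\log(\nu+2)$. ∎

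## 5. Class number formulas

In this section $k=3$. We use two more known facts. The first is the classical relation, for odd primes $p$ and $n\geq 1$,
$$H(p^2n)+\Big(\tfrac{-n}{p}\Big)H(n)+pH(n/p^2)=(p+1)H(n). \tag{5.1}$$
The second is Vignéras's theorem [Vi, Br]: a cusp form of weight $3/2$ on some $\Gamma_1(M')$ whose coefficients are supported on finitely many square classes is a linear combination of unary theta series.

For $\gcd(a,W)=1$, put
$$F[a,W]=\sum_{m\equiv a \bmod W}c_F(m)q^m .$$
This is a linear combination of twists of $F$ by characters modulo $W$, so any new primes in its level divide $W$. Twisting by $\vartheta$ multiplies the nebentypus by $\vartheta^2$. Hence
$$F[a,W]\,\big|\langle d\rangle=(F|\langle d\rangle)[\bar d^{\,2}a,W]. \tag{5.2}$$
By (2.5) and (5.2), the map $F\mapsto F[a,W]$ commutes with $K_p$ whenever $p$ divides neither $W$ nor the level.

The next lemma is a variant of an argument of Bruinier [Br].

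**Lemma 7.** *Let $F\in S_{3/2}(\Gamma_1(M'))$ with $4\mid M'$, and let $p\nmid aM'$. Suppose that $F$ is a sum of $K_p$-eigenforms with eigenvalues of absolute value at most $2\sqrt p$. If $F[a,p]=0$, then $F=0$.*

*Proof.* Using (5.2) with $d\equiv1\bmod p$, we may assume that $F$ has a nebentypus. Normalize the Petersson product $(\cdot,\cdot)$ to be independent of the level.

By the proof of [S1, Theorem 1.7], the form $\sqrt p\,F|T(p^2)$ is a sum of $p^2+p$ translates of $F$ from one double coset. These all have the same inner product with $F$. Among them are $\zeta\left(\frac up\right)F(z+u/p)$ for $1\le u<p$, where $|\zeta|=1$ and $\zeta$ is independent of $u$. Therefore
$$\big(F(z+u/p),F\big)=\zeta^{-1}\Big(\frac up\Big)\frac{\sqrt p}{p^2+p}\big(F|T(p^2),F\big).$$
On the other hand,
$$0=p\big(F[a,p],F\big)=(F,F)+\sum_{u=1}^{p-1}e^{-2\pi iau/p}\big(F(z+u/p),F\big).$$
The quadratic Gauss sum has absolute value $\sqrt p$, and normality gives $|(F|T(p^2),F)|\le2\sqrt p\,(F,F)$. Thus $(F,F)\le\frac{2\sqrt p}{p+1}(F,F)$, which forces $F=0$. ∎

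**Proof of Theorem B.** In case (1), put $a=W=1$. In case (2), replace $W$ by $WM$, so that $M\mid W$ and still $\gcd(a,W)=1$.

**Step 1: $F_h^\perp[a,W]=0$.** Take a prime $p$ congruent to $1$ modulo the product of $MW$, the periods of the $b_j$, and the numerators and denominators of the $\alpha_j$. On sequences indexed by $\mathbb N$, define
$$(Ty)(m)=y(p^2m)+\Big(\frac mp\Big)y(m)+p\,y(m/p^2).$$
This agrees with $K_p$ on forms of level $M$. It commutes with multiplication by each $b_j$, and with restriction to the progression or to any union of square classes.

The operator $T-(p+1)$ kills $e_h$, the coefficient sequences of $U$, and, by (5.1), each sequence $b_j(m)H(\alpha_jm)$. So it kills the coefficient sequence of $F_h^\perp[a,W]$ restricted to the nonexceptional square classes.

That sequence is also killed by $\prod_g(T-a_g(p))$, where $g$ runs over the newforms occurring in $F_h^\perp$. Since $|a_g(p)|\le2\sqrt p<p+1$, the two polynomials are coprime, and the sequence vanishes.

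By Vignéras's theorem, $F_h^\perp[a,W]$ is therefore a combination of unary theta series. Choose $p$ congruent to $1$ modulo their levels as well. Then both polynomials kill all of $F_h^\perp[a,W]$, so it is zero.

In case (1) this gives $\nu(X)=0$, and Theorem A finishes the proof. From now on assume case (2).

**Step 2: removing primes not dividing $M$.** By (2.1) and (5.2),
$$F^\perp_{uh}[u^2a,W]=0\qquad\text{for all }u\text{ prime to }W. \tag{5.3}$$
Let $W_0$ be the largest divisor of $W$ composed of primes dividing $M$. Let $p_1,\dots,p_t$ be the other primes dividing $W$.

Every $m\equiv a\bmod W_0p_1\cdots p_t$ is congruent to $u^2a$ modulo $W$ for some unit $u\equiv1\bmod W_0$. Since $N\mid W_0$, equation (5.3) gives $F_h^\perp[a,W_0p_1\cdots p_t]=0$.

Now apply Lemma 7 to remove $p_t,\dots,p_1$ one at a time. Its eigenvalue hypothesis holds by Deligne's bound and the commutation noted after (5.2). We obtain $F_h^\perp[a,W_0]=0$, and therefore
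$$F^\perp_{uh}[u^2a,W_0]=0\qquad\text{for all }u\text{ prime to }M. \tag{5.4}$$

**Step 3: a coefficient between $0$ and $1$.** Suppose that $\|X\|$ is large. By Lemma 2, there are $\gg\|X\|^{3/5-\varepsilon}$ positive integers $m\le\|X\|^{3/5}$ with
$$m\equiv a \bmod 8,\qquad \Big(\frac mp\Big)=\Big(\frac ap\Big)\quad\text{for all odd }p\mid M.$$
So we can choose such an $m$ that is not a square.

For each $p\mid M$, write $m=\tau_p^2a$ with $\tau_p\in\mathbb Z_p^\times$. Choose an integer $u$ with $u\equiv\tau_p\bmod W_0\mathbb Z_p$ for all these $p$. By (5.4), the $m$-th coefficient of $F^\perp_{uh}$ vanishes. So does the $m$-th coefficient of every element of $U$, because $m$ is a nonsquare prime to $M$. Hence
$$e_{uh}(m)=r_{uh}(m)\in\mathbb Z.$$

Let $x_0\equiv h \bmod N$ represent $a$. For $p\mid M$, the vector $\tau_px_0\in uh+N\mathbb Z_p^3$ represents $m$. Together with (c), this shows that $e_{uh}(m)>0$.

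Since $y\cdot\nabla Q(y)=2Q(y)$ and $m$ is a unit at each $p\mid M$, estimate (a) bounds the local factor at $p$ by $6/|2N|_p$. So (2.2) and (c) give
$$0<e_{uh}(m)\ll\frac{\sqrt m\,\|X\|^\varepsilon}{N^2\sqrt{\det B}}\le\|X\|^{-1/5+\varepsilon}.$$
For large $\|X\|$ this contradicts integrality. ∎

## 6. The local–global principle

**Proof of Theorem C.** Subtract a constant so that $\min_{\mathbb Z^3}f=0$. Choose a Minkowski-reduced basis for the Hessian $A$. Let $\mu_1\le\mu_2\le\mu_3$ be its diagonal entries, and let $\Delta$ be its upper left $2\times2$ minor. Reduction theory gives
$$z^TAz\asymp\sum_i\mu_iz_i^2,\qquad \Delta\asymp\mu_1\mu_2,\qquad D\asymp\mu_1\mu_2\mu_3.$$
Put $\theta=\min(\varepsilon,1)/100$ and $T=D^{1-2\theta}$, and assume that $D$ is large.

The following observation removes all dependence on the linear part of $f$, and hence on the conductor. Suppose that $x\equiv y\bmod 2$ and $f(x),f(y)\le T$. Then $z=(x-y)/2$ is integral, and
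$$z^TAz=f(x)+f(y)-2f\Big(\frac{x+y}2\Big)\le2T. \tag{6.1}$$
Applying this in each of the eight classes modulo $2$ gives
$$\#\{x\in\mathbb Z^3:f(x)\le T\}\ll\prod_i\big(1+\sqrt{T/\mu_i}\big)\ll\sqrt T+\frac T{\sqrt\Delta}+\frac{T^{3/2}}{\sqrt D}. \tag{6.2}$$

By Lemma 1, every positive $n$ satisfying (3.1) is represented over every $\mathbb Z_p$. When we count such $n$ by Lemma 2, the error term is $O(D^{1/4+\theta})$, because $P\mid D$ and $P_1^2\mid D$.

**Case 1: $\Delta\ge D^\theta$.** By (6.2), $f$ represents $O(TD^{-\theta/2})$ integers up to $T$. By Lemma 2, there are $\gg TD^{-\theta/4}$ integers in $(0,T]$ satisfying (3.1). So at least $D^{1-\varepsilon}$ of them are not represented.

**Case 2: $\Delta<D^\theta$.** Now $\mu_3\gg D^{1-\theta}$, so (6.1) forces $z_3=0$. Thus all integer points with $f\le T$ lie on eight planes $x_3=t_i$, not necessarily distinct.

We choose distinct primes $p_1,\dots,p_8$ with
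$$p_i\nmid2D\Delta,\qquad \Big(\frac{-\Delta}{p_i}\Big)=-1,\qquad p_i\ll D^{2\theta}.$$
Given $p_1,\dots,p_{i-1}$, Lemma 2 with $P_1=1$ supplies a positive integer $u\ll D^{2\theta}$ that is congruent to $-1$ modulo $4\Delta$ and prime to $Dp_1\cdots p_{i-1}$. Since $\left(\frac{-4\Delta}{u}\right)=-1$, some prime factor of $u$ serves as $p_i$.

On the $i$-th plane, complete the square over $\mathbb Z_{p_i}$. This writes $f$ as a constant $c_i$ plus a binary form of discriminant $-\Delta$, which is anisotropic modulo $p_i$. Such a form takes no value of valuation exactly $1$. Hence an integer $n\le T$ satisfying
$$n\equiv c_i+p_i \bmod p_i^2\qquad(1\le i\le8)$$
is not represented by $f$.

Impose these congruences together with (3.1), and apply Lemma 2 with $W=16\prod p_i^2\ll D^{32\theta}$. This gives $\gg D^{1-35\theta}$ integers in $(0,T]$ that are represented locally but not globally. For large $D$ this exceeds $D^{1-\varepsilon}$.

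Finally, these integers exceed $\min_{\mathbb Z^3} f$, so they are also represented over $\mathbb R$. A regular $f$ therefore has bounded $D$. There are finitely many classes of $A$ with bounded determinant. For each of them, translations reduce the linear coefficient to the finite set $\frac12\mathbb Z^3/A\mathbb Z^3$. ∎
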